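\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Int}{\mathrm{Int}\,}

\begin{document}

\title{\textbf{SOS crystal: why is its second facet large?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodineau, Schonmann and Shlosman proved that the low temperature
Solid-On-Solid surface, forced to enclose a macroscopic volume, has a facet
which is flat up to one monolayer. We derive their theorem from a single
Peierls estimate, applied to the contours which touch two lines. The same
tools give a short proof of their No Hairs theorem.
\end{abstract}

\section{Introduction}

In the low temperature 3D Ising model with a prescribed excess of minus spins,
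the minus-phase forms a crystal. On the macroscopic scale this crystal is the
Wulff shape \cite{B,CP}, which has flat facets. Bodineau, Schonmann and
Shlosman \cite{BSS} asked whether the facets are also flat on the scale of the
lattice. They answered the question for the Solid-On-Solid (SOS) surface over
an $N\times N$ box, conditioned to enclose a volume of order $N^{3}$. Their
Second Facet theorem says that the layer just below the highest layer of
appreciable area fills almost the whole box. Our purpose is to give a simpler
proof of this theorem.

The formation of monolayers was later described in much greater detail by
Ioffe and Shlosman \cite{IS1,IS2}, for an SOS surface coupled to bulk particles
and carrying a bounded number of layers. For the SOS surface above a wall,
concentration on two heights is proven in \cite{CLMST}. These papers use
cluster expansions and treat other measures. For the measure considered here we
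know of no proof other than that of \cite{BSS}.

The mechanism behind the theorem was found in \cite{BSS}, and we keep it.
Suppose that the surface carries two droplets, neither very small nor nearly as
large as the box. One can erase both and put back two squares with no less area
and with a smaller total perimeter. This respects the volume constraint and
saves an energy of order $N$. The difficulty is the entropy: a level set may
consist of order $N^{2}$ contours, so one cannot sum over all its shapes. In
\cite{BSS} the contours are therefore divided at the length $K\ln N$. The proof
then consists of a priori bounds on the height of the facet, a Peierls estimate
for the large contours, a large deviation estimate for the small ones, and a
repetition of the last two steps for the holes in the facet.

The new point here is to \emph{erase only the contours which touch a given
line}, one line for each droplet. Such contours, whatever their number, sizes,
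signs and heights, can be traced by one walk. Their entropy is thus of the
order of $N$ plus their total length, which the saved energy can pay for. No
information is lost, because area can be added up row by row. One estimate now
replaces all the steps listed above, and the lower bound on the height of the
facet comes out as a consequence.

Apart from this point, we borrow the following ideas, and prove all that we
use. The replacement of erased contours by squares, which we use for both
theorems, and the transfer of area from the smaller droplet to the larger one
come from \cite[Sect.~4.2, 4.3, 5]{BSS}. Our lines have a precursor in the
sparse sublattices by which small contours are selected in
\cite[Sect.~4.4]{BSS}, following \cite{SS}. Signed contours (see e.g.\
\cite[Sect.~5]{IS1}) and the counting of connected objects by walks are
standard.

\section{Statement of the Main Result}

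Let $\Lambda=\{1,\dots,N\}^{2}$, and let $\Omega$ be the set of functions
$\varphi:\mathbb{Z}^{2}\rightarrow\mathbb{Z}$ vanishing outside $\Lambda$. The
energy and the volume of $\varphi\in\Omega$ are
\[
H(\varphi)=\sum_{\{s,t\}:\,|s-t|=1}|\varphi_{s}-\varphi_{t}|,\qquad
\V(\varphi)=\sum_{s}\varphi_{s}.
\]
Every bond is counted once, so $H(\varphi)$ is the number of vertical
plaquettes of the surface. Fix $\lambda>0$. We study the probability measure
$P_{\beta,N}$ on $\{\varphi\in\Omega:\V(\varphi)\geq\lambda N^{3}\}$ with
weights proportional to $e^{-\beta H(\varphi)}$.

Put $D(\varphi,l)=\{s\in\Lambda:\varphi_{s}\geq l\}$. Given $a\in(0,1)$, let
$L(\varphi)$ be the largest integer $l$ with $|D(\varphi,l)|\geq aN^{2}$. The
First and the Second Facet are the sets
\[
\mathbf{F}_{1}(\varphi)=D(\varphi,L(\varphi)),\qquad
\mathbf{F}_{2}(\varphi)=D(\varphi,L(\varphi)-1).
\]

\begin{theorem}[Second Facet]\label{facet}
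Let $24/\sqrt{\beta}\leq a\leq1/2$. Then for all $\lambda>0$ and all $N$
\[
P_{\beta,N}\left\{|\mathbf{F}_{2}(\varphi)|\geq(1-a)N^{2}\ \text{ and }\
L(\varphi)\geq\lambda N-3\right\}\geq1-e^{8\beta-14N}.
\]
\end{theorem}

Taking $\beta\geq48^{2}$ and $a=a(\beta)=24/\sqrt{\beta}$, and letting
$N\rightarrow\infty$, we obtain Theorem~3 of \cite{BSS}. The bound on
$L(\varphi)$ shows that for large $N$ both facets lie at positive heights, as
the definitions there require. As in \cite{BSS}, the size of the First Facet
remains undetermined.

For the second result, regard $\mathbf{F}_{2}(\varphi)$ as the union of the
closed unit squares centered at its sites. Let
$\Int(\partial\mathbf{F}_{2}(\varphi))$ be the set of sites which are not in
the unbounded component of its complement; this is the facet with its holes
filled in. The following is Theorem~4 of \cite{BSS}, with an explicit constant.

\begin{theorem}[No Hairs]\label{hairs}
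For fixed $\beta,a,\lambda$ as in Theorem \ref{facet}, as
$N\rightarrow\infty$,
\[
P_{\beta,N}\left\{\exists s\in\Int(\partial\mathbf{F}_{2}(\varphi)):\
|\varphi_{s}-L(\varphi)|>3\ln N\right\}\rightarrow0.
\]
\end{theorem}

\section{Proof of the Second Facet theorem}

From now on $\delta=3/\sqrt{\beta}$, so that $8\delta\leq a\leq1/2$. We first
define droplets and state that a typical surface does not have two of them.
This is proven in Subsections \ref{sec:iso} and \ref{sec:line}. The rest of
the argument, in Subsection \ref{sec:end}, is deterministic.

\subsection{Contours and droplets}

We recall the decomposition of a surface into level lines. Fix numbers
$r_{l}\in(\frac12,1)$, strictly decreasing in $l\in\mathbb{Z}$. Let $U_{l}$ be
the union of the squares $s+[-r_{l},r_{l}]^{2}$ over all $s\in\mathbb{Z}^{2}$
with $\varphi_{s}\geq l$. Then $U_{l+1}$ lies in the interior of $U_{l}$, and
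the boundaries $\partial U_{l}$ together form a finite set of disjoint simple
closed polygons. To each polygon we associate the function
$\gamma=\pm1_{\Int\gamma}$, called a \textbf{contour} of $\varphi$. Here
$\Int\gamma\subset\Lambda$ is the set of enclosed sites, and the sign is plus
when $U_{l}$ lies along the inner side of the polygon. Contours coming from
different polygons are regarded as different. Any two interiors are nested or
disjoint. The length of $\gamma$ is $|\gamma|=H(\gamma)$. Following the polygon
with $U_{l}$ on the left and recording the bonds crossed, we also view $\gamma$
as a closed walk of $|\gamma|$ steps on the dual lattice.

A bond $\{s,t\}$ with $\varphi_{t}\leq\varphi_{s}$ is crossed by
$\partial U_{l}$ once if $\varphi_{t}<l\leq\varphi_{s}$, and not at all
otherwise. Each contour crossing it drops by one from $s$ to $t$. Hence
$\varphi$ is the sum of its contours. Moreover, if $f$ is the sum of any
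subfamily $\Gamma$ of them, then
\begin{equation}
H(f)=\sum_{\gamma\in\Gamma}|\gamma|,\qquad H(\varphi-f)=H(\varphi)-H(f).
\label{add}
\end{equation}
We call such an $f$ a \textbf{part} of $\varphi$.

If $\Int\gamma$ meets $p$ rows and $q$ columns, then $|\gamma|\geq2(p+q)$.
So $\Int\gamma$ has at most $|\gamma|/2$ sites in any row, and
$|\Int\gamma|\leq pq\leq(|\gamma|/4)^{2}$. For a part $f$ this gives
\begin{equation}
\V(f)\leq\sum_{\gamma\in\Gamma}(|\gamma|/4)^{2}\leq(H(f)/4)^{2}.\label{iso}
\end{equation}

For $j=1,\dots,N$ the $j$-th \textbf{line} is the straight dual path from
$(\frac12,j-\frac12)$ to $(N+\frac12,j-\frac12)$. A contour whose interior
meets the $j$-th row \emph{touches} this line, i.e.\ shares a vertex with it.
A \textbf{droplet} of $\varphi$ is a family of its contours, all touching the
same line, whose sum $f$ satisfies
\begin{equation}
H(f)\geq4\delta N,\qquad\V(f)\leq(1-\delta)^{2}N^{2}.\label{drop}
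\end{equation}
Two droplets are called \emph{disjoint} if they have no contour in common.
Their interiors may overlap, and their lines may or may not coincide.

\begin{proposition}\label{two}
$P_{\beta,N}\{\varphi\text{ has two disjoint droplets}\}\leq e^{8\beta-14N}$.
\end{proposition}

\subsection{Isoperimetric inequality for two droplets}\label{sec:iso}

\begin{lemma}\label{squares}
Let $f,f'$ be the sums of two droplets, and let $n=H(f)+H(f')$. There is
$g\in\Omega$, depending only on $f$ and $f'$, such that
\[
\V(g)\geq\V(f)+\V(f'),\qquad\beta\,(n-H(g))\geq2n+20N-8\beta.
\]
\end{lemma}

\begin{proof}
Let $x=\min\{H(f)/(4N),\,1-\delta\}$, and define $y$ in the same way from $f'$.
By (\ref{iso}) and (\ref{drop}) we have $\V(f)+\V(f')\leq(x^{2}+y^{2})N^{2}$,
and we may assume that $\delta\leq y\leq x\leq1-\delta$. The numbers
$X=x+\delta-\delta^{2}$ and $Y=y-\delta$ lie in $[0,1]$, and
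\[
X^{2}+Y^{2}-x^{2}-y^{2}=2\delta(x-y)+2\delta^{2}(1-\delta-x)+\delta^{4}\geq0.
\]
So the sum $g$ of the indicators of two squares in $\Lambda$, of sides
$\lceil XN\rceil$ and $\lceil YN\rceil$, has enough volume. Its energy is at
most $m-4\delta^{2}N+8$, where $m=4N(x+y)\leq\min\{n,8N\}$. Since $\beta\geq2$
and $\beta\delta^{2}=9$,
\[
\beta\,(n-H(g))\geq\beta(n-m)+36N-8\beta\geq2(n-8N)+36N-8\beta,
\]
as claimed.
\end{proof}

\subsection{Estimates on the contours touching a line}\label{sec:line}

\begin{lemma}\label{count}
Fix a dual path $I$ of $k$ steps. At most $4^{k+n}$ functions $f\in\Omega$ are
sums of contours which all touch $I$ and have total length $n$.
\end{lemma}

\begin{proof}
Walk along $I$, making one tour of each contour at the first vertex where it
touches $I$. This is a walk of $k+n$ steps with a given starting point. The
net number of its passages along a dual edge, minus that of $I$, equals the
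jump of $f$ across this edge. As $f$ vanishes outside $\Lambda$, the walk
determines $f$.
\end{proof}

The Peierls estimate takes the following form. If $f,g\in\Omega$ and
$\V(g)\geq\V(f)$, then
\begin{equation}
P_{\beta,N}\{f\text{ is a part of }\varphi\}\leq e^{-\beta(H(f)-H(g))}.
\label{peierls}
\end{equation}
Indeed, the map $\varphi\mapsto\varphi-f+g$ is injective and preserves the
volume constraint. By (\ref{add}) and the triangle inequality, it lowers the
energy by at least $H(f)-H(g)$ whenever $f$ is a part of $\varphi$.

\medskip
\begin{proof}[Proof of Proposition \ref{two}]
If $\varphi$ has disjoint droplets with sums $f$ and $f'$, then $f+f'$ is a
part of $\varphi$, of energy $H(f)+H(f')$. By (\ref{peierls}) and Lemma
\ref{squares}, for given $f,f'$ this has probability at most
\[
e^{8\beta-20N}\,e^{-2H(f)}\,e^{-2H(f')}.
\]
By Lemma \ref{count}, applied to each of the $N$ lines, there are at most
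$N4^{N+n}$ choices of $f$ with $H(f)=n$, and likewise for $f'$. The sum over
all pairs is therefore at most
\[
e^{8\beta-20N}\Big(N4^{N}\sum_{n\geq1}(4e^{-2})^{n}\Big)^{2}
\leq e^{8\beta-20N}\big(2N4^{N}\big)^{2}\leq e^{8\beta-14N},
\]
because $2N4^{N}\leq8^{N}\leq e^{3N}$.
\end{proof}

\subsection{End of the proof}\label{sec:end}

Suppose that $\varphi$ does not have two disjoint droplets. Call a contour
\textbf{full} if $\V(\gamma)>(1-\delta)^{2}N^{2}$, and \textbf{short} if
$|\gamma|<4\delta N$. A full contour is positive and is not short. A contour
which is neither full nor short is a droplet by itself, so there is at most
one such contour. Denote it by $\gamma_{0}$, and put $\gamma_{0}=0$ if there
is none.

For every line $I$ we have
\begin{equation}
\sum_{\gamma\text{ short, touching }I}|\gamma|<12\delta N.\label{row}
\end{equation}
Otherwise, picking these contours one at a time, we could form two disjoint
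families, each of total length in $[4\delta N,8\delta N)$. By (\ref{iso}) each
would have volume below $(2\delta N)^{2}\leq(1-\delta)^{2}N^{2}$, so both
would be droplets.

A contour encloses at most $|\gamma|/2$ sites of any row. Summing (\ref{row})
over the $N$ lines, we get
\[
\sum_{\gamma\text{ short}}|\Int\gamma|<6\delta N^{2}.
\]

Let $M\geq0$ be the number of full contours. Each encloses more than half of
$\Lambda$, so they are nested, and all but at most $2\delta N^{2}$ sites of
$\Lambda$ lie inside every one of them. Thus
\[
\varphi=M+\gamma_{0}\quad\text{on }\Lambda,\text{ except at fewer than }
8\delta N^{2}\leq aN^{2}\text{ sites.}
\]
The function $M+\gamma_{0}$ takes its values in $\{h,h+1\}$, where $h=M-1$ if
$\gamma_{0}$ is negative and $h=M$ otherwise. Consequently
\[
|D(\varphi,h)|>(1-a)N^{2}\geq aN^{2}>|D(\varphi,h+2)|.
\]
So $L(\varphi)$ is $h$ or $h+1$. In both cases $\mathbf{F}_{2}(\varphi)$
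contains $D(\varphi,h)$, and hence has more than $(1-a)N^{2}$ sites. Finally,
$\lambda N^{3}\leq\V(\varphi)\leq(M+1+6\delta)N^{2}$, which gives
\begin{equation}
L(\varphi)\geq M-1\geq\lambda N-3.\label{height}
\end{equation}
Theorem \ref{facet} now follows from Proposition \ref{two}.
\ \rule{0.5em}{0.5em}

\section{Proof of the No Hairs theorem}

Call a family of contours of $\varphi$ a \textbf{stack} if they enclose a
common site, their total length $n$ lies in $[\ln N,N]$, and none of them is
longer than $n/2$. We first show that stacks are unlikely.

By the first inequality in (\ref{iso}), the sum $f$ of a stack has
$\V(f)\leq n^{2}/32$. Let $g$ be the indicator of a square in $\Lambda$ of side
$\lceil n/\sqrt{32}\,\rceil$. Then $\V(g)\geq\V(f)$ and
$H(g)\leq\frac34n+4$. If $s$ is the common site, every contour of the stack
touches the dual path which goes $n$ steps to the right from
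$s-(\frac12,\frac12)$. So Lemma \ref{count} leaves at most $N^{2}16^{n}$
choices for $f$. Since $16e^{-\beta/4}\leq e^{-3}$, the estimate
(\ref{peierls}) gives
\[
P_{\beta,N}\{\varphi\text{ has a stack}\}\leq
N^{2}e^{4\beta}\sum_{n\geq\ln N}\big(16e^{-\beta/4}\big)^{n}
\leq\frac{2e^{4\beta}}{N}.
\]

We may thus assume that $N$ is large and that $\varphi$ has neither a stack
nor two disjoint droplets. Fix $s\in\Lambda$, and let $k$ be the number of
short contours enclosing it. Order them by increasing length, and let $T_{j}$
be the total length of the first $j$. By (\ref{row}), $j\leq T_{j}<N$. The
first $j$ contours do not form a stack, so for $j\geq\ln N$ the $j$-th one is
longer than $T_{j}/2$; that is, $T_{j}>2T_{j-1}$. There can be at most
$\log_{2}N$ such doublings, whence
\[
k\leq\lceil\ln N\rceil+\log_{2}N\leq3\ln N-2.
\]

By (\ref{height}), $\varphi_{s}\leq M+1+k\leq L(\varphi)+k+2$. For the lower
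bound, let $s\in\Int(\partial\mathbf{F}_{2}(\varphi))$ and
$1\leq l\leq L(\varphi)-1$. The set $U_{l}$ is bounded and contains
$\mathbf{F}_{2}(\varphi)$, so $s$ is not in the unbounded component of its
complement. Hence some polygon of $\partial U_{l}$ encloses $s$, and the
outermost such polygon gives a positive contour. In this way we find
$L(\varphi)-1$ positive contours enclosing $s$. At most $k+1$ negative contours
enclose $s$, because a negative contour is never full. Therefore
$\varphi_{s}\geq L(\varphi)-k-2$, and altogether
$|\varphi_{s}-L(\varphi)|\leq k+2\leq3\ln N$.
\ \rule{0.5em}{0.5em}

\end{document}
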